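\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Acal{\mathcal{A}}
\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Hcal{\mathcal{H}}
\def\Ebb{\mathbb{E}}
\def\Pbb{\mathbb{P}}
\def\Rbb{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\let\epsilon\varepsilon
\let\phi\varphi

\title{An energy proof of H\"older continuity for the damped stochastic wave equation on p.c.f.\ fractals\footnote{Keywords: stochastic wave equation, resistance metric, energy inequality, Gaussian series}}
\author{Claude}
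\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambly and Yang proved that the damped wave equation forced by space-time white noise on a p.c.f.\ fractal has a unique solution, which is H\"older continuous with any exponent below $\frac12$ in the resistance metric and below $1-\frac{d_s}{2}$ in time. We give a short and elementary proof. Deterministic waves of unit energy are H\"older continuous with these two exponents, and by duality so is the stochastic solution in mean square. A comparison of two balls then shows that the eigenfunction series of the solution converges almost surely in H\"older norm. The proof needs no semigroup theory, eigenvalue asymptotics, resolvent densities, chaining or continuity theorem.
\end{abstract}

\section{Introduction}

This paper concerns the roughness of a vibrating fractal that starts at rest and is driven by white noise. Our purpose is to derive the known H\"older exponents of this motion from the fact that the energy of an unforced oscillator cannot increase.

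The equation is
\[
\partial_t^2u=-2\beta\,\partial_tu+\Delta u+\xi,
\]
with $\beta\geq0$ and $\xi$ a space-time white noise. In one dimension it goes back to Caba\~na \cite{Cab70}. The undamped solution on the line is H\"older continuous with every exponent below $\frac12$, whereas in the plane it is only a distribution \cite{Wal86}. Post-critically finite (p.c.f.) self-similar sets with regular harmonic structures, such as the Sierpinski gaskets, lie between these cases. They carry Laplacians of spectral dimension $d_s\in[1,2)$; see \cite{Kig01}.

The equation on these sets was solved by Hambly and Yang \cite{HY20}. They construct the solution from the Lumer--Phillips theorem, eigenvalue asymptotics and the theory of \cite{DZ92}. They obtain its point values and spatial increments from Lipschitz estimates for the resolvent density \cite{HY17}, and its temporal increments from a separate study of under-, over- and critically damped oscillators. A Kolmogorov theorem for fractals, proved in \cite{HY18}, then gives a continuous version, which is finally identified with the $L^2$-valued solution. Ehnes \cite{Ehn19} also uses resolvent densities and approximate point masses, to treat multiplicative noise on Cantor-like sets. Kolmogorov theorems are now available on general metric spaces \cite{KU23,CvW24}, and are used for parabolic equations in \cite{FSY26}. They could replace the continuity theorem of \cite{HY18}, but not the other steps.

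Our proof has two main steps. First, a deterministic wave of unit energy is Lipschitz for a suitable space-time metric, and taking the supremum over its initial velocity bounds the variance of an increment of the solution. This treats space, time, all damping coefficients and all boundary conditions together. Second, the partial sums of the eigenfunction series are themselves Lipschitz. Their H\"older norms are therefore finite in advance, and can be estimated by looking at a single pair of balls. The series converges in these norms, so its sum is both the continuous random field and the $L^2$-valued solution.

Several ingredients are borrowed. The series comes from \cite{HY20}, as does the idea of averaging over a neighbourhood whose size is matched to the time increment; Lemma \ref{lem:wave} is a deterministic counterpart of their Proposition 4.3. The duality step is the usual description of a Gaussian variance by the Cameron--Martin unit ball, and variances of linear SPDEs were compared with Dirichlet space norms in \cite{FKN11}. Lemma \ref{lem:morrey} is a form of the fractional Sobolev or Garsia--Rodemich--Rumsey inequality \cite{GRR70}, proved here by absorbing a H\"older seminorm as one does in Schauder theory. Sobolev embeddings were applied to Euclidean stochastic waves in \cite{DS09}.

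After describing the problem, we prove existence and uniqueness in Section \ref{sec:exist}. Section \ref{sec:reg} contains the variance estimate and Section \ref{sec:holder} the H\"older continuity. No result of \cite{HY17,HY18,HY20} is used in the proofs.

\subsection{Description of the problem}

The setting is that of \cite{HY20}. Let $(F,(\psi_i)_{i=1}^M)$, $M\geq2$, be a compact connected p.c.f.\ self-similar set with a regular irreducible harmonic structure of weights $r_1,\dots,r_M\in(0,1)$. A word $w=w_1\dots w_n$ determines the map $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$, the \emph{cell} $F_w=\psi_w(F)$ and the weight $r_w=r_{w_1}\cdots r_{w_n}$. Define $d_H$, $d_s$ and $\delta$ by
\[
\sum_{i=1}^Mr_i^{d_H}=1,\qquad d_s=\frac{2d_H}{d_H+1},\qquad \delta=1-\frac{d_s}{2}=\frac1{d_H+1}.
\]
Let $\mu$ be the self-similar probability measure with $\mu(F_w)=r_w^{d_H}$. We write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $\Hcal=L^2(F,\mu)$.

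The harmonic structure defines a Dirichlet form $(\Ecal,\Dcal)$ on $\Hcal$, and we abbreviate $\Ecal(f,f)$ to $\Ecal(f)$. We need two facts from its construction \cite[Chapter 3]{Kig01}. If $f\in\Dcal$, then $f\circ\psi_i\in\Dcal$ and
\begin{equation}\label{selfsim}
\Ecal(f)=\sum_{i=1}^Mr_i^{-1}\Ecal(f\circ\psi_i).
\end{equation}
Also, $\Dcal$ consists of continuous functions, and the least constant $R(x,y)$ such that
\begin{equation}\label{resist}
|f(x)-f(y)|^2\leq R(x,y)\,\Ecal(f)\qquad\text{for all }f\in\Dcal
\end{equation}
is a metric inducing the topology of $F$. This is the \emph{resistance metric}, and $B(x,r)$ denotes its closed balls.

Fix $\beta\geq0$ and any subset $b$ of the finite boundary $F^0$ of $F$. Let $\Dcal_b$ consist of the functions in $\Dcal$ that vanish on $F^0\setminus b$, and let $-\Delta_b$ be the non-negative self-adjoint operator on $\Hcal$ associated with $(\Ecal,\Dcal_b)$. This covers Neumann, Dirichlet and mixed boundary conditions. Let $W$ be a cylindrical Wiener process on $\Hcal$, over a filtered probability space satisfying the usual conditions. We study
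\begin{equation}\label{SWE}
\begin{split}
du(t)&=\dot u(t)\,dt,\\
d\dot u(t)&=\big(\Delta_bu(t)-2\beta\dot u(t)\big)\,dt+dW(t),\qquad u(0)=\dot u(0)=0.
\end{split}
\end{equation}
A function is \emph{essentially $a$-H\"older} if it is H\"older continuous with every exponent in $(0,a)$.

\begin{thm}[Hambly--Yang]\label{thm:main}
Equation \eqref{SWE} has a unique solution. It is given by a centred Gaussian field $u(t,x)$ which is almost surely continuous on $[0,\infty)\times F$. Almost surely, for every $T>0$:
\begin{enumerate}
\item $u$ is essentially $(\frac12\wedge\delta)$-H\"older on $[0,T]\times F$ for the metric $|t-s|\vee R(x,y)$;
\item $u(t,\cdot)$ is essentially $\frac12$-H\"older on $(F,R)$, uniformly in $t\in[0,T]$;
\item $u(\cdot,x)$ is essentially $(1-\frac{d_s}2)$-H\"older on $[0,T]$, uniformly in $x\in F$.
\end{enumerate}
\end{thm}

In \cite{HY20} parts (2) and (3) are stated for each fixed $t$ and $x$. The detailed form of the theorem there consists of Theorems 2.11, 3.9 and 4.5. We recover these in Theorems \ref{thm:exist}, \ref{thm:point} and \ref{thm:holder} and Corollary \ref{cor:weak}. Below, $c_T$ and $C_T$ are positive constants which may change from line to line and depend only on $T$ and on $F$ with its harmonic structure.

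\section{Existence and uniqueness of solution}\label{sec:exist}

Self-similarity enters only through the following standard lemma.

\begin{lem}\label{lem:vol}
There is $c>0$ such that for all $x\in F$, $r>0$ and $f\in\Dcal$,
\begin{gather}
\mu(B(x,r))\geq c\,(r\wedge1)^{d_H},\label{vol}\\
|f(x)|\leq r^{1/2}\Ecal(f)^{1/2}+c^{-1/2}(r\wedge1)^{-d_H/2}\|f\|_\mu.\label{sup}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{selfsim} we have $\Ecal(f\circ\psi_w)\leq r_w\Ecal(f)$, so \eqref{resist} gives $\diam F_w\leq r_w\diam F$. Descend through a nested sequence of cells containing $x$, one letter at a time, and stop as soon as $r_w\diam F\leq r$. Then $F_w\subseteq B(x,r)$, and either $F_w=F$ or $r_w\diam F>r\min_ir_i$. This proves \eqref{vol}. For \eqref{sup}, average the inequality $|f(x)|\leq r^{1/2}\Ecal(f)^{1/2}+|f(y)|$ over $y\in B(x,r)$ and use Cauchy--Schwarz.
\end{proof}

By \eqref{resist} and \eqref{sup}, the set $\{f\in\Dcal_b:\Ecal(f)+\|f\|_\mu^2\leq1\}$ is equicontinuous and uniformly bounded, hence relatively compact in $\Hcal$. So $\Hcal$ has an orthonormal basis $(\phi_k)_{k\geq1}$ in $\Dcal_b$ with $-\Delta_b\phi_k=\lambda_k\phi_k$ and $\lambda_k\geq0$. For fixed $x$, the function $f=\sum_{k\leq n}(1+\lambda_k)^{-1}\phi_k(x)\phi_k$ satisfies
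\[
f(x)=\Ecal(f)+\|f\|_\mu^2=\sum_{k\leq n}\frac{\phi_k(x)^2}{1+\lambda_k}.
\]
By \eqref{sup} with $r=1$, this number is at most $1+c^{-1}$. Integration in $x$ yields
\begin{equation}\label{trace}
\sum_{k=1}^\infty\frac1{1+\lambda_k}<\infty.
\end{equation}

\subsection{Solution to the SPDE}

For $\alpha\geq0$ let $\Hcal^{-\alpha}$ be the completion of $\Hcal$ for the norm $\big(\sum_k(1+\lambda_k)^{-\alpha}\langle f,\phi_k\rangle_\mu^2\big)^{1/2}$. On $\Hcal\oplus\Hcal^{-\alpha}$, with inner product $\langle\cdot,\cdot\rangle$, define
\[
\Acal(f,g)=(g,\Delta_bf-2\beta g).
\]
Here $\Delta_b$ acts on eigenfunction coefficients, and $\dom\Acal$ consists of the pairs whose image lies in $\Hcal\oplus\Hcal^{-\alpha}$. The processes $W_k=\langle\phi_k,W\rangle_\mu$ are independent standard Brownian motions. We use the notion of solution in \cite[Definition 2.6]{HY20}, which is based on \cite[Chapter 5]{DZ92}.

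\begin{defn}
A predictable $\Hcal$-valued process $u$ is a \emph{solution} to \eqref{SWE} if, for some $\alpha\geq0$, it is the first component of a predictable process $U$ in $\Hcal\oplus\Hcal^{-\alpha}$ with almost surely locally integrable paths such that, for each $\zeta\in\dom\Acal^*$ and $t\geq0$, almost surely
\begin{equation}\label{weak}
\langle U(t),\zeta\rangle=\int_0^t\langle U(s),\Acal^*\zeta\rangle\,ds+\sum_{k=1}^\infty W_k(t)\langle(0,\phi_k),\zeta\rangle.
\end{equation}
The last series converges in mean square and represents $\langle(0,W(t)),\zeta\rangle$.
\end{defn}

Let $V_k$ solve $\ddot V_k+2\beta\dot V_k+\lambda_kV_k=0$ on $[0,\infty)$ with $V_k(0)=0$ and $\dot V_k(0)=1$, and put $V_k(t)=0$ for $t<0$. We never need a formula for $V_k$. For $t>0$ the derivative of $\dot V_k^2+\lambda_kV_k^2$ is $-4\beta\dot V_k^2$, which gives the \emph{energy inequality}
\begin{equation}\label{energy}
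\dot V_k^2+\lambda_kV_k^2\leq1.
\end{equation}
By variation of constants, the continuous Gaussian processes
\[
Y_k(t)=\int_0^tV_k(t-s)\,dW_k(s),\qquad \dot Y_k(t)=\int_0^t\dot V_k(t-s)\,dW_k(s)
\]
solve the two-dimensional linear system
\begin{equation}\label{mode}
dY_k=\dot Y_k\,dt,\qquad d\dot Y_k=-(\lambda_kY_k+2\beta\dot Y_k)\,dt+dW_k,\qquad Y_k(0)=\dot Y_k(0)=0.
\end{equation}
In particular the $Y_k$ are independent and have $C^1$ paths. Set
\[
u_n(t,x)=\sum_{k=1}^nY_k(t)\phi_k(x),\qquad u_n(t)=u_n(t,\cdot).
\]

\begin{thm}[Existence and uniqueness]\label{thm:exist}
Up to versions, the only solution to \eqref{SWE} is the centred Gaussian process
\begin{equation}\label{series}
u(t)=\sum_{k=1}^\infty Y_k(t)\phi_k=\int_0^tV(t-s)\,dW(s),
\end{equation}
where $V(t)$ is the operator on $\Hcal$ with $V(t)\phi_k=V_k(t)\phi_k$.
\end{thm}
\begin{proof}
By \eqref{energy} we have $|V_k(t)|\leq t$ for $t\geq0$, and hence
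\[
(1+\lambda_k)\,\Ebb[Y_k(t)^2]\leq t^3+t,\qquad \Ebb[\dot Y_k(t)^2]\leq t.
\]
By \eqref{trace}, the orthogonal sums $U_n=\sum_{k\leq n}(Y_k\phi_k,\dot Y_k\phi_k)$ converge in $\Hcal\oplus\Hcal^{-1}$, almost surely for each $t$, and in mean square locally uniformly in $t$. Their limit $U$, taken to be zero where it does not exist, is predictable and has locally square-integrable paths almost surely. By \eqref{mode},
\[
U_n(t)=\int_0^t\Acal U_n(s)\,ds+\sum_{k\leq n}W_k(t)(0,\phi_k).
\]
Pairing with $\zeta\in\dom\Acal^*$ and letting $n\to\infty$ gives \eqref{weak} with $\alpha=1$. The stochastic integral in \eqref{series} exists because $\sum_k\int_0^tV_k^2=\sum_k\Ebb[Y_k(t)^2]<\infty$, and its coefficients are the $Y_k(t)$.

Now let $U$ come from any solution, with any $\alpha$. The orthogonal projection $P_k$ onto the plane spanned by $(\phi_k,0)$ and $(0,\phi_k)$ commutes with $\Acal$. Thus this plane lies in $\dom\Acal^*$, and on it $\Acal^*$ is the adjoint of the restriction $A_k$ of $\Acal$. Taking $\zeta$ in the plane and comparing \eqref{weak} with \eqref{mode}, we find that $G=P_kU-(Y_k\phi_k,\dot Y_k\phi_k)$ and $J(t)=\int_0^tG$ satisfy $G(t)=A_kJ(t)$ almost surely for each $t$. By Fubini's theorem, almost surely $J'=A_kJ$ almost everywhere, so $J\equiv0$. Hence $G(t)=0$ almost surely, for every $t$ and $k$.
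\end{proof}

\section{Regularity of solution}\label{sec:reg}

\subsection{Waves of finite energy}

Both exponents of Theorem \ref{thm:main} come from the next lemma.

\begin{lem}\label{lem:wave}
Let $v(t,x)=\sum_{k\leq n}a_k(t)\phi_k(x)$, where the $a_k:\Rbb\to\Rbb$ are continuous and piecewise $C^1$, and $\sum_{k\leq n}(\dot a_k^2+\lambda_ka_k^2)\leq1$. If $x,y\in F$ and $|t-s|\leq T$, then
\[
|v(t,x)-v(s,y)|\leq R(x,y)^{1/2}+C_T|t-s|^\delta.
\]
\end{lem}
\begin{proof}
The hypothesis says that $\|\partial_tv\|_\mu^2+\Ecal(v)\leq1$. So $|v(s,x)-v(s,y)|\leq R(x,y)^{1/2}$ by \eqref{resist}. If $h=|t-s|>0$, the function $f=v(t,\cdot)-v(s,\cdot)$ has $\Ecal(f)^{1/2}\leq2$ and $\|f\|_\mu\leq h$. Since $1-d_H\delta=\delta$, inequality \eqref{sup} with $r=h^{2\delta}$ gives $|f(x)|\leq2h^\delta+C_Th^\delta$.
\end{proof}

Let $X_T=[0,T]\times F$. For $z=(t,x)$ and $z'=(s,y)$ in $X_T$, put
\[
\sigma_k^2(z,z')=\Ebb\big[(Y_k(t)\phi_k(x)-Y_k(s)\phi_k(y))^2\big].
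\]

\begin{prop}[Variance estimate]\label{prop:var}
For all such $z$ and $z'$,
\[
\sum_{k=1}^\infty\sigma_k^2(z,z')\leq T\big(R(x,y)^{1/2}+C_T|t-s|^\delta\big)^2.
\]
\end{prop}
\begin{proof}
By It\^o's isometry, $\sigma_k^2(z,z')=\int_0^Tg_k(\tau)^2\,d\tau$, where
\[
g_k(\tau)=V_k(t-\tau)\phi_k(x)-V_k(s-\tau)\phi_k(y).
\]
For any unit vector $e\in\Rbb^n$, the functions $a_k=e_kV_k$ satisfy the hypothesis of Lemma \ref{lem:wave}, by \eqref{energy}. Applying the lemma at the times $t-\tau$ and $s-\tau$ gives
\[
\Big(\sum_{k\leq n}g_k(\tau)^2\Big)^{1/2}=\sup_{|e|=1}\sum_{k\leq n}e_kg_k(\tau)\leq R(x,y)^{1/2}+C_T|t-s|^\delta.
\]
Square, integrate over $\tau\in[0,T]$ and let $n\to\infty$.
\end{proof}

\subsection{Point values}

\begin{thm}[Point values]\label{thm:point}
For every $(t,x)$, the sums $u_n(t,x)$ converge in mean square to a centred Gaussian variable $u(t,x)$. If $A\subseteq B(x,r)$ is a Borel set of positive measure, then
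\[
\Ebb\bigg[\Big(\frac1{\mu(A)}\int_Au(t)\,d\mu-u(t,x)\Big)^2\bigg]\leq tr.
\]
\end{thm}
\begin{proof}
Proposition \ref{prop:var} with $s=0$ shows that the independent variables $Y_k(t)\phi_k(x)$ have summable variances. With $s=t=T$ it gives $\Ebb[(u_n(t,y)-u_n(t,x))^2]\leq tr$ for $y\in A$. Average over $A$ using Jensen's inequality, and let $n\to\infty$.
\end{proof}

\begin{rem}
In \cite[Theorem 3.9]{HY20} the set $A$ is a union of cells $F_w\ni x$ with $r_w\leq2^{-j}$, and the bound is $Ce^{at}2^{-j}$ with $a=2(\sqrt{\beta^2+1}-\beta)>0$. This follows on taking $r=2^{-j}\diam F$, since $t\leq e^{at}/a$.
\end{rem}

\section{Space-time H\"older continuity}\label{sec:holder}

Equip $X_T$ with the measure $m=dt\otimes\mu$ and the metric
\[
\rho((t,x),(s,y))=|t-s|^\delta\vee R(x,y)^{1/2}.
\]
Proposition \ref{prop:var} implies that
\begin{equation}\label{var}
\sum_{k=1}^\infty\sigma_k^2(z,z')\leq C_T\,\rho(z,z')^2.
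\end{equation}
The closed ball $B_\rho(z,r)$ about $z=(t,x)$ is the product of $B(x,r^2)$ with an interval of length at least $r^{1/\delta}\wedge T$. With $Q=\frac1\delta+2d_H$, inequality \eqref{vol} therefore gives
\begin{equation}\label{mvol}
m(B_\rho(z,r))\geq c_Tr^Q\qquad\text{for }0<r\leq\diam X_T.
\end{equation}

\subsection{An estimate for the H\"older norm}

For $f:X_T\to\Rbb$ let $[f]_\gamma=\sup_{z\neq z'}|f(z)-f(z')|/\rho(z,z')^\gamma$. Double integrals below are over pairs of distinct points of $X_T$.

\begin{lem}\label{lem:morrey}
Let $p\geq4Q$ and $\gamma=1-2Q/p$. If $f$ is Lipschitz on $(X_T,\rho)$, then
\[
[f]_\gamma^p\leq C_T\,8^p\iint\left(\frac{|f(z)-f(z')|}{\rho(z,z')}\right)^pm(dz)\,m(dz').
\]
\end{lem}
\begin{proof}
The number $H=[f]_\gamma$ is finite because $f$ is Lipschitz. Choose points $z_0,z_0'$ at distance $r>0$ with $|f(z_0)-f(z_0')|\geq Hr^\gamma/2$. Let $z\in B_\rho(z_0,r/64)$ and $z'\in B_\rho(z_0',r/64)$. Then $0<\rho(z,z')\leq2r$ and, since $\gamma\geq\frac12$,
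\[
|f(z)-f(z')|\geq\tfrac12Hr^\gamma-2H(r/64)^\gamma\geq\tfrac14Hr^\gamma.
\]
By \eqref{mvol}, these pairs alone contribute at least
\[
c_T^2\,(r/64)^{2Q}\,(Hr^{\gamma-1}/8)^p=c_T^2\,64^{-2Q}\,(H/8)^p
\]
to the integral.
\end{proof}

\subsection{H\"older continuity}

\begin{thm}[Convergence in H\"older norm]\label{thm:holder}
Almost surely, for every $T>0$ and $\gamma\in(0,1)$, the sums $u_n$ converge uniformly on $X_T$ to a function $u$ with $[u]_\gamma<\infty$ and $[u-u_n]_\gamma\to0$.
\end{thm}
\begin{proof}
It suffices to fix positive integers $T$ and $p\geq4Q$ and take $\gamma=1-2Q/p$. Each $u_n$ is Lipschitz for $\rho$, because $Y_k$ is $C^1$ and $\phi_k$ satisfies \eqref{resist}. For $n>l\geq0$, the increment of $u_n-u_l$ between $z$ and $z'$ is centred Gaussian with variance $\sum_{l<k\leq n}\sigma_k^2(z,z')$. The $p$th absolute moment of a standard Gaussian is at most $p^{p/2}$, so Lemma \ref{lem:morrey} gives
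\begin{equation}\label{tail}
\Ebb\big([u_n-u_l]_\gamma^p\big)\leq C_T(8\sqrt p)^p\iint\bigg(\sum_{k>l}\frac{\sigma_k^2(z,z')}{\rho(z,z')^2}\bigg)^{p/2}m(dz)\,m(dz')=:\epsilon_l.
\end{equation}
By \eqref{var} and dominated convergence, $\epsilon_l\to0$ as $l\to\infty$.

The sequence $([u_n-u_l]_\gamma)_{n\geq l}$ is a countable supremum of absolute values of martingales, so it is a submartingale. Doob's inequality gives
\[
\Ebb\Big(\sup_{n\geq l}\,[u_n-u_l]_\gamma^p\Big)\leq2^p\epsilon_l.
\]
Hence $\sup_{n,n'\geq l}[u_n-u_{n'}]_\gamma$, which is non-increasing in $l$, tends to zero almost surely. Finally, the functions $f$ with $f(0,\cdot)=0$ and $[f]_\gamma<\infty$ form a Banach space under $[\cdot]_\gamma$, and convergence in this space implies uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be the limit in Theorem \ref{thm:holder}, set to zero on the exceptional event. Its values are the Gaussian variables of Theorem \ref{thm:point}. Uniform convergence implies convergence in $\Hcal$, so $t\mapsto u(t,\cdot)$ is the unique solution of Theorem \ref{thm:exist}, and it is continuous in $\Hcal$. For every $T$ and $\gamma\in(0,1)$ we have on $X_T$
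\[
|u(t,x)-u(s,y)|\leq[u]_\gamma\big(|t-s|^{\gamma\delta}\vee R(x,y)^{\gamma/2}\big),
\]
which gives (1), (2) and (3).
\end{proof}

The second characterisation of the solution in \cite[Theorem 2.11]{HY20} also follows.

\begin{cor}\label{cor:weak}
The solution is the only $\Hcal$-valued process with the following property. For every $h\in\dom\Delta_b$, almost surely $\langle u(\cdot),h\rangle_\mu$ is continuous on $[0,\infty)$, vanishes at $0$, and is $C^1$ on $(0,\infty)$ with
\[
\frac d{dt}\langle u(t),h\rangle_\mu=\int_0^t\langle u(s),\Delta_bh\rangle_\mu\,ds-2\beta\langle u(t),h\rangle_\mu+\langle h,W(t)\rangle_\mu.
\]
\end{cor}
\begin{proof}
By \eqref{mode}, $u_n$ satisfies this identity with last term $\sum_{k\leq n}\langle h,\phi_k\rangle_\mu W_k(t)$. By Doob's inequality, along a subsequence this term converges almost surely to $\langle h,W(t)\rangle_\mu$, locally uniformly in $t$. Thus, by Theorem \ref{thm:holder}, the functions $\langle u_n,h\rangle_\mu$ and their derivatives converge locally uniformly along the subsequence, and the identity passes to the limit. If two processes have the property, the choice $h=\phi_k$ shows that the difference $y$ of their $k$th coefficients satisfies $y'=-\lambda_k\int_0^ty-2\beta y$ and $y(0)=0$. So $y\equiv0$.
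\end{proof}

\begin{rem}[A modulus of continuity]
The constants $C_T$ do not depend on $p$. So \eqref{var} and \eqref{tail} with $l=0$ give $\Ebb\big([u]_{1-2Q/p}^p\big)\leq(C_T\sqrt p)^p$, and hence $\Pbb\big([u]_{1-2Q/p}>2C_T\sqrt p\big)\leq2^{-p}$. By the Borel--Cantelli lemma there is an almost surely finite $K$ with $[u]_{1-2Q/p}\leq K\sqrt p$ for all integers $p\geq4Q$. If $z,z'\in X_T$ and $0<r=\rho(z,z')\leq e^{-4Q}$, the choice $p=\lceil\log(1/r)\rceil$ yields
\[
|u(z)-u(z')|\leq2e^{2Q}K\,r\sqrt{\log(1/r)}.
\]
Thus the endpoint exponents $\frac12$ and $1-\frac{d_s}2$ hold up to the square root of a logarithm.
\end{rem}

\end{document}
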